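\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{fact}[defin]{Fact}
\newtheorem{remark}[defin]{Remark}
\newtheorem{hyp}[defin]{Hypothesis}
\newtheorem{question}[defin]{Question}

\newcommand{\K}{\mathbf{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\NF}{\operatorname{NF}}
\newcommand{\lenf}{\le^{\NF}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gtp}{\mathbf{tp}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\Sbs}{\mathbf{S}^{\mathrm{bs}}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\nind}[1]{\mathrel{\not\downarrow_{#1}}}
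\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bb}{\bar{b}}
\newcommand{\br}{\bar{r}}
\newcommand{\by}{\bar{y}}
\newcommand{\bz}{\bar{z}}

\title{Weakly successful good frames are successful}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abstract elementary classes, good frames, uniqueness triples, orthogonality, tameness}

\begin{document}

\begin{abstract}
Shelah's procedure for turning a good $\lambda$-frame into a good $\lambda^+$-frame passes through two dividing lines: being weakly successful and being successful. We prove in ZFC that the two coincide for frames that are categorical in $\lambda$. This answers a question of Jarden and of Boney and Vasey. In fact, uniqueness triples alone imply that the underlying abstract elementary class has amalgamation in $\lambda^+$, is $(\lambda,\lambda^+)$-tame, and carries a good frame on all of its models of cardinality $\lambda^+$.

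Earlier proofs of successfulness needed a hypothesis on models of cardinality $\lambda^+$ or $\lambda^{++}$. As a consequence of removing it, when $2^\lambda<2^{\lambda^+}$ a categorical good $\lambda$-frame is followed by a good $\lambda^+$-frame exactly when the class has amalgamation and is stable in $\lambda^+$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An abstract elementary class (AEC) is a class of structures with a notion of strong substructure that resembles elementary substructure, except that there is no compactness theorem. For this reason, Shelah's classification theory for AECs \cite{shelah} proceeds one cardinal at a time. Its basic object is a \emph{good $\lambda$-frame}. This says that the models of cardinality $\lambda$ have amalgamation and few types, and that certain types of single elements over them (the basic types) have a notion of nonforking modeled on that of a superstable theory. The theory advances by repeatedly solving an extension problem: given a good $\lambda$-frame, find a good $\lambda^+$-frame.

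Shelah's solution has two steps. The first asks that the frame be \emph{weakly successful}: each basic type should be realized by an element $a$ in a model $N$ so tightly that making $a$ independent determines the position of all of $N$. From these \emph{uniqueness triples} one obtains a relation $\NF$ that says when a square of models of cardinality $\lambda$ is independent. For models of cardinality $\lambda^+$, one then writes $\cM\lenf\cN$ if the inclusion of $\cM$ into $\cN$ is a union of independent squares. A priori $\lenf$ is stronger than the given ordering, and it might violate the smoothness axiom of AECs. The second step is to assume that smoothness holds on saturated models. The frame is then called \emph{successful}, and it yields a good $\lambda^+$-frame.

Shelah gave no example in which either step fails, and lists this among the shortcomings of the theory \cite[N.4.A(f)]{shelah}. Boney and Vasey \cite{bv-hs} showed that the first step fails in the Hart--Shelah example. About the second they asked the following, see \cite[Question 1.3]{bv-hs} and also Jarden \cite[7.1]{jarden}.

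\begin{question}\label{main-q}
Is there a good $\lambda$-frame that is weakly successful but not successful?
\end{question}

As in \cite{bv-hs}, where successfulness is defined under this assumption, we take the class to be categorical in $\lambda$. Three conditions were known to make a weakly successful frame successful, and each concerns larger models. Shelah assumes that there are fewer than $2^{\lambda^{++}}$ models of cardinality $\lambda^{++}$ \cite[\S II.8]{shelah}. Jarden assumes amalgamation in $\lambda^+$ and $(\lambda,\lambda^+)$-tameness, that is, that types over models of cardinality $\lambda^+$ are determined by their restrictions of cardinality $\lambda$ \cite[7.19]{jarden}. Vasey assumes that the saturated models of cardinality $\lambda^+$ already carry some good frame \cite[5.15]{vasey}. We show that no assumption is needed, so the answer to Question \ref{main-q} is negative.

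\medskip
\noindent\textbf{Corollary \ref{main-cor}.}
Let $\s$ be a weakly successful categorical good $\lambda$-frame generating an AEC $\K$. Then $\lenf$ coincides with $\lea$ on $\K_{\lambda^+}$, and $\s$ is successful. Moreover, $\K$ has amalgamation in $\lambda^+$, is $(\lambda,\lambda^+)$-tame, has a good $\lambda^+$-frame on $\K_{\lambda^+}$, and has a model of cardinality $\lambda^{+3}$.
\medskip

This is a theorem of ZFC. The hypotheses of Jarden and Vasey are now among the conclusions, and Shelah's nonstructure theorem for the second dividing line concerns a case that never occurs. Under $2^\lambda<2^{\lambda^+}$ we also get a complete solution of the extension problem for categorical frames: there is a good $\lambda^+$-frame if and only if $\K$ has amalgamation and is stable in $\lambda^+$ (Corollary \ref{stab-cor}). In particular, stability in $\lambda^+$ can replace the second frame in the main result of \cite{vasey}.

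Our starting point is the method of \cite{vasey}. There, local character places a type over a member of a chain, and categoricity identifies the type with its restriction, so that what is known low in the chain is carried to the top. The argument takes place among saturated models of cardinality $\lambda^+$. A property that Vasey calls \emph{decency} keeps unions of such models saturated, and local character is supplied by the second frame. Having no second frame, we apply the conjugation argument in $\lambda$, to the orthogonality relation (Section \ref{orth-sec}). It shows that every limit extension of a model $M$ is built from uniqueness triples whose types are either based on $M$ or orthogonal to $M$ (Section \ref{decomp-sec}). From this we derive decency (Section \ref{decent-sec}). Decency lets us run a construction in $\lambda^+$ and reflect it down along a club. The outcome is a way to close the union of two independent models to a model without creating new dependence (Lemma \ref{hull}), which serves as a substitute for prime models. It follows that $\NF$ can be tested on finite tuples (Theorem \ref{finite-char}), and local character for finite tuples then gives the main result.

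Orthogonality, domination, and the separation of types according to whether they are orthogonal to a base model come from Shelah's first-order theory \cite[Chapters V, X]{shelah-c}. He develops them for frames in \cite[Chapter III]{shelah}, mostly assuming successfulness and the existence of primes. We cannot assume either, so we prove what we need. The reader should be familiar with good frames at the level of \cite[Chapter II]{shelah} or \cite{js}. The results that we quote are stated as Facts.

\section{Preliminaries}\label{prelim-sec}

\subsection{Notational conventions}

For an AEC $\K$, we write $\lea$ for its ordering, $\K_\lambda$ for its models of cardinality $\lambda$, and $\gS(M)$ for the set of orbital types of elements over $M$. Juxtaposition denotes union or concatenation. Models of cardinality $\lambda^+$ are denoted by calligraphic letters. A \emph{filtration} of $\cM$ is an increasing continuous chain $\seq{M_i:i<\lambda^+}$ in $\K_\lambda$ with union $\cM$.

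For $M\lea N$ in $\K_\lambda$, we say that $N$ is \emph{universal over $M$} if every extension of $M$ in $\K_\lambda$ embeds into $N$ over $M$. We say that $N$ is \emph{limit over $M$} if $N=\bigcup_{n<\omega}M_n$, where $M_0=M$ and each $M_{n+1}$ is universal over $M_n$. Limit models of other lengths will not be used.

\subsection{Good frames}

\begin{defin}[{\cite[II.2.1]{shelah}, \cite[2.1.1]{js}}]
A \emph{good $\lambda$-frame} $\s$ consists of an AEC $\K$ with $\LS(\K)\le\lambda$, a set $\Sbs(M)\subseteq\gS(M)$ of nonalgebraic types (the \emph{basic} types) for each $M\in\K_\lambda$, and a nonforking relation on basic types, all invariant under isomorphisms. The class $\K_\lambda$ is nonempty, is stable, and has amalgamation, joint embedding and no maximal models. For models in $\K_\lambda$ we require:
\begin{enumerate}
\item Density: if $M\lea N$ and $M\neq N$, then some element of $N$ has a basic type over $M$.
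\item Monotonicity: if $p\in\gS(N)$ does not fork over $M$ and $M\lea M'\lea N'\lea N$, then $p\rest N'$ is basic and does not fork over $M'$.
\item Existence and uniqueness: if $p\in\Sbs(M)$ and $M\lea N$, then $p$ has exactly one extension $p_N\in\gS(N)$ that does not fork over $M$.
\item Local character: if $\delta<\lambda^+$ is a limit ordinal and $\seq{M_i:i\le\delta}$ is increasing continuous, then each $p\in\Sbs(M_\delta)$ does not fork over some $M_i$, $i<\delta$.
\item Continuity and symmetry, which we use only through the Facts below.
\end{enumerate}
We discard the models of cardinality less than $\lambda$, and say that $\s$ \emph{generates} $\K$ and is \emph{on} $\K_\lambda$. We call $\s$ \emph{categorical} if $\K$ is categorical in $\lambda$.
\end{defin}

\begin{fact}[{\cite[II.1.14, II.1.16, II.4.3, II.4.13]{shelah}}]\label{basic-facts}
Let $\s$ be a good $\lambda$-frame generating $\K$.
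\begin{enumerate}
\item Each $M\in\K_\lambda$ has a limit extension, unique up to isomorphism over $M$. A model that is universal (limit) over an extension of $M$ is universal (limit) over $M$.
\item\label{realize-univ} If $\seq{M_\xi:\xi\le\lambda}$ is increasing continuous in $\K_\lambda$ and each $M_{\xi+1}$ realizes all basic types over $M_\xi$, then $M_\lambda$ is universal over $M_0$.
\item There is a saturated model in $\K_{\lambda^+}$, and every model of cardinality at most $\lambda^+$ embeds into it. Any isomorphism between $\lambda$-sized strong submodels of two saturated models in $\K_{\lambda^+}$ extends to an isomorphism of these two models.
\item\label{two-up} $\K$ has a model of cardinality $\lambda^{++}$.
\end{enumerate}
\end{fact}

\begin{defin}[{\cite[3.1]{vasey}}]
A good $\lambda$-frame is \emph{decent} if the following holds. Whenever $\cM\lea\cN$ are saturated of cardinality $\lambda^+$, $M_0\lea N_0$ are in $\K_\lambda$, $M_0\lea\cM$, $N_0\lea\cN$, and $p\in\Sbs(M_0)$, some element of $\cM$ realizes $p_{N_0}$ in $\cN$.
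\end{defin}

\begin{fact}[{\cite[3.2]{vasey}}]\label{decent-fact}
If a good $\lambda$-frame is decent, then the union of an increasing chain of length less than $\lambda^{++}$ of saturated models in $\K_{\lambda^+}$ is saturated.
\end{fact}

\subsection{Uniqueness triples and nonforking amalgamation}

Two amalgams of $M_1$ and $M_2$ over $M_0$ are \emph{equivalent} if they embed into a common model in such a way that the two resulting maps agree on $M_1$ and on $M_2$.

\begin{defin}
Let $M\lea N$ be in $\K_\lambda$, and let $a\in N$ have a basic type over $M$. Then $(a,M,N)$ is a \emph{uniqueness triple} if for every extension $M'\in\K_\lambda$ of $M$, any two amalgams of $N$ and $M'$ over $M$ in which the type of $a$ over $M'$ does not fork over $M$ are equivalent. The frame is \emph{weakly successful} if every basic type is the type of $a$ over $M$ for some uniqueness triple $(a,M,N)$.
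\end{defin}

\begin{fact}[{\cite[\S II.6]{shelah}, \cite[5.2.1, 5.5.4]{js}}]\label{nf-fact}
A weakly successful categorical good $\lambda$-frame has an isomorphism-invariant relation $\NF(M_0,M_1,M_2,M_3)$ on squares $M_0\lea M_k\lea M_3$ ($k=1,2$) in $\K_\lambda$, with these properties.
\begin{enumerate}
\item Symmetry: $M_1$ and $M_2$ may be interchanged.
\item Monotonicity: $M_1$ and $M_2$ may be shrunk to strong submodels containing $M_0$, and $M_3$ may be enlarged or shrunk as long as it contains $M_1M_2$.
\item Existence and uniqueness: any two extensions of $M_0$ have an amalgam over $M_0$ satisfying $\NF$, and it is unique up to equivalence.
\item Long transitivity: if $\gamma<\lambda^+$, the chains $\seq{M_i:i\le\gamma}$ and $\seq{N_i:i\le\gamma}$ are increasing continuous, and $\NF(M_i,N_i,M_{i+1},N_{i+1})$ for all $i<\gamma$, then $\NF(M_0,N_0,M_\gamma,N_\gamma)$.
\item\label{respects} If $\NF(M_0,M_1,M_2,M_3)$ and $a\in M_1$ has a basic type over $M_0$, then its type over $M_2$ does not fork over $M_0$.
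\end{enumerate}
\end{fact}

\begin{defin}[{\cite[III.1.1]{shelah}, \cite[5.9, 6.1, 6.4]{vasey}}]
Let $\s$ be as in Fact \ref{nf-fact}. For $\cM,\cN\in\K_{\lambda^+}$, write $\cM\lenf\cN$ if they have filtrations with $\NF(M_i,N_i,M_j,N_j)$ for all $i<j<\lambda^+$. The frame is \emph{successful} if $\lenf$ is smooth on the saturated models in $\K_{\lambda^+}$: the union of a $\lenf$-increasing continuous chain of length less than $\lambda^{++}$ is $\lenf$-below any $\lenf$-upper bound of the chain. The frame \emph{strongly reflects down} if $\cM\lea\cN$ implies $\cM\lenf\cN$ for all $\cM,\cN\in\K_{\lambda^+}$.
\end{defin}

The next statement collects results of Shelah, Jarden--Shelah \cite{js}, and Boney--Vasey \cite{bv-frames}.

\begin{fact}[{\cite[5.12, 6.7]{vasey}}]\label{reflect-fact}
If a weakly successful categorical good $\lambda$-frame strongly reflects down, then it is successful. Moreover, the AEC $\K$ that it generates has amalgamation in $\lambda^+$, is $(\lambda,\lambda^+)$-tame, and has a good $\lambda^+$-frame on $\K_{\lambda^+}$.
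\end{fact}

\begin{hyp}
Until the end of Section \ref{main-sec}, $\s$ is a weakly successful categorical good $\lambda$-frame generating $\K$.
\end{hyp}

The following construction is standard, compare \cite[\S II.6]{shelah}.

\begin{lem}\label{lift}
Let $\gamma\le\lambda^+$ and let $\seq{M_i:i<\gamma}$ be increasing continuous in $\K_\lambda$. There is an increasing continuous $\seq{N_i:i<\gamma}$ in $\K_\lambda$ such that each $N_i$ is limit over $M_i$ and $\NF(M_i,N_i,M_j,N_j)$ for all $i<j<\gamma$.
\end{lem}
\begin{proof}
We first arrange only that $N_i$ realizes all basic types over $M_i$. Using existence for $\NF$, build the $N_i$ together with an increasing continuous chain of embeddings $M_i\to N_i$, and rename at the end so that these are inclusions. We can ensure $\NF(M_i,N_i,M_{i+1},N_{i+1})$, and that $N_i$ is universal over $M_i$ when $i$ is not a limit ordinal. Long transitivity gives $\NF(M_i,N_i,M_j,N_j)$ for all $i<j$. If $j$ is a limit and $p\in\Sbs(M_j)$, pick a successor $i<j$ such that $p$ does not fork over $M_i$. By Fact \ref{nf-fact}(\ref{respects}) and uniqueness, any realization of $p\rest M_i$ in $N_i$ realizes $p$.

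Now iterate this $\lambda\cdot\omega$ times, each time starting from the chain last obtained, and take termwise unions at limit stages. By symmetry and long transitivity along the iteration, the final chain still satisfies $\NF(M_i,N_i,M_j,N_j)$. By Fact \ref{basic-facts}(\ref{realize-univ}), $N_i$ is limit over $M_i$.
\end{proof}

\subsection{Independence for sets}

Fix a saturated $\C\in\K_{\lambda^+}$. From now on, a \emph{model} is a strong submodel of $\C$ of cardinality $\lambda$ unless we say otherwise, a \emph{set} is a subset of $\C$ of cardinality at most $\lambda$, and \emph{tuples} are finite. Types over $M$ are orbits of $\Aut(\C/M)$. To \emph{move} something \emph{over $A$} is to apply to it an automorphism of $\C$ fixing $A$ pointwise.

Write $A\ind{M}B$ if there are models $M_1\supseteq MA$ and $M_2\supseteq MB$ such that $\NF(M,M_1,M_2,M_3)$ for some (equivalently, every) model $M_3\supseteq M_1M_2$. This relation is invariant, symmetric and monotone in $A$ and $B$, and it agrees with $\NF$ on models containing $M$. Also $A\ind{M}\emptyset$ always holds. The following calculus is familiar, see for example \cite{bgkv}. We will often use it without reference.

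\begin{lem}\label{calc} \
\begin{enumerate}
\item\label{ext} Extension: if $A\ind{M}B$ and $C$ is a set, then $f[A]\ind{M}BC$ for some $f\in\Aut(\C/MB)$.
\item\label{uq} Uniqueness: if $f\in\Aut(\C/M)$, $A\ind{M}B$ and $f[A]\ind{M}B$, then some $g\in\Aut(\C/MB)$ agrees with $f$ on $A$.
\item\label{trans} Transitivity: for $M\lea N$, we have $A\ind{M}NB$ if and only if $A\ind{M}N$ and $A\ind{N}B$.
\item\label{exch} Exchange: if $A\ind{M}B$ and $AB\ind{M}C$, then $A\ind{M}BC$.
\item\label{base} Change of base: if $M\lea N$ and $AB\ind{M}N$, then $A\ind{M}B$ if and only if $A\ind{N}B$.
\item\label{agree} For $M\lea N$, the type $\gtp(a/N)$ does not fork over $M$ if and only if $\gtp(a/M)$ is basic and $a\ind{M}N$.
\item\label{dom} If $(a,M,N)$ is a uniqueness triple and $a\ind{M}B$, then $N\ind{M}B$.
\end{enumerate}
\end{lem}
\begin{proof}
(\ref{ext}) Let $M_1,M_2$ witness $A\ind{M}B$, and let $M_2'\supseteq M_2C$ be a model. By existence for $\NF$, some $f\in\Aut(\C/M)$ has $f[M_1]\ind{M}M_2'$. By uniqueness for $\NF$, we can make $f$ fix $M_2$ without changing it on $M_1$.

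(\ref{uq}) Choose models $P\supseteq MA$ and $Q\supseteq MB$. Two applications of (\ref{ext}) give $v\in\Aut(\C/MA)$ and $u\in\Aut(\C/MB)$ with $v[P]\ind{M}u[Q]$. Likewise there are $v'\in\Aut(\C/Mf[A])$ and $u'\in\Aut(\C/MB)$ with $v'f[P]\ind{M}u'[Q]$. By uniqueness for $\NF$, some automorphism $g$ satisfies $gv=v'f$ on $P$ and $gu=u'$ on $Q$. This $g$ works.

(\ref{trans}) Let $M_1,M_2$ witness $A\ind{M}NB$. Choose a model $N_1\supseteq M_1N$ and $f\in\Aut(\C/N)$ with $f[N_1]\ind{N}M_2$. As $f[M_1]\ind{M}N$, long transitivity gives $f[M_1]\ind{M}M_2$. By (\ref{uq}), some $g\in\Aut(\C/M_2)$ agrees with $f$ on $M_1$. Then $g^{-1}f[N_1]$ and $M_2$ witness $A\ind{N}B$.

Conversely, suppose that $A\ind{M}N$ and $A\ind{N}B$. By (\ref{ext}), some $f\in\Aut(\C/N)$ has $f[A]\ind{M}NB$. Then $f[A]\ind{N}B$ by the first part, so by (\ref{uq}) we may assume that $f$ fixes $B$. Hence $A\ind{M}NB$.

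(\ref{exch}) Let $M_1,M_2$ witness $A\ind{M}B$, and let $M_3\supseteq M_1M_2$ be a model. Moving these three models over $MAB$, we may assume by (\ref{ext}) that $M_3\ind{M}C$. Then $A\ind{M_2}C$ and $A\ind{M}M_2$, so $A\ind{M}M_2C$ by (\ref{trans}).

(\ref{base}) follows from (\ref{trans}) and (\ref{exch}).

(\ref{agree}) The implication from right to left is Fact \ref{nf-fact}(\ref{respects}). For the other, move $a$ over $M$ to some $a'\ind{M}N$. By uniqueness in $\s$, the elements $a$ and $a'$ have the same type over $N$.

(\ref{dom}) Choose a model $M'\supseteq MB$ with $a\ind{M}M'$. The type of $a$ does not fork in the given amalgam of $N$ and $M'$, nor in the one satisfying $\NF$. So the two amalgams are equivalent.
\end{proof}

\begin{lem}\label{lc}
Let $\ba$ be a tuple.
\begin{enumerate}
\item\label{lc-short} If $\delta<\lambda^+$ is a limit ordinal and $\seq{M_i:i\le\delta}$ is increasing continuous, then $\ba\ind{M_i}M_\delta$ for all sufficiently large $i<\delta$. In particular, if $\ba\ind{M_0}M_i$ for all $i<\delta$, then $\ba\ind{M_0}M_\delta$.
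\item\label{lc-long} If $\seq{M_i:i<\lambda^+}$ is increasing continuous, then for all sufficiently large $i$ and all $j\ge i$ we have $\ba\ind{M_i}M_j$.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{lc-short}), take $\seq{N_i:i\le\delta}$ as in Lemma \ref{lift}, embedded into $\C$ over $M_\delta$. Since $N_\delta$ is universal over $M_\delta$, we can move $\ba$ over $M_\delta$ into $N_\delta$, and hence into some $N_i$ with $i<\delta$. Now use $N_i\ind{M_i}M_\delta$ and transitivity. If (\ref{lc-long}) fails, there are $i_0<i_1<\cdots$ with $\ba\nind{M_{i_n}}M_{i_{n+1}}$ for all $n<\omega$. This contradicts (\ref{lc-short}).
\end{proof}

\subsection{Basic tuples}

We do not assume that all types are basic, so we work with finite independent sequences of realizations of basic types, as in \cite[\S III.5]{shelah} and \cite{jarden-sitton}.

\begin{defin}
A tuple $a_0\dots a_{n-1}$ is \emph{basic over $M$} if for each $k<n$, the type $\gtp(a_k/M)$ is basic and $a_k\ind{M}a_0\dots a_{k-1}$.
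\end{defin}

\begin{lem}\label{tuples} \
\begin{enumerate}
\item\label{tuples-sym} Disjoint subtuples of a basic tuple over $M$ are independent over $M$. If $\ba$ and $\bb$ are basic over $M$ and $\ba\ind{M}\bb$, then $\ba\bb$ is basic over $M$.
\item\label{tuples-up} If $\ba$ is basic over $M$, $M\lea N$, and $\ba\ind{M}N$, then $\ba$ is basic over $N$.
\item\label{tuples-down} If $\ba$ is basic over $M_\delta$, with $\seq{M_i:i\le\delta}$ as in Lemma \ref{lc}(\ref{lc-short}), then $\ba$ is basic over $M_i$ for all sufficiently large $i<\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (\ref{tuples-sym}) follows from exchange, by induction on the length. Part (\ref{tuples-up}) follows from Lemma \ref{calc}(\ref{base}) and (\ref{agree}). For (\ref{tuples-down}), take $i$ so large that $\ba\ind{M_i}M_\delta$ and no $\gtp(a_k/M_\delta)$ forks over $M_i$, and change the base.
\end{proof}

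\section{When is a type orthogonal to a model?}\label{orth-sec}

This section contains the two conjugation arguments. Both use that, by categoricity, every model is the union of a chain of length $\omega$ in which each term is universal over the previous one.

\begin{defin}
Let $p\in\Sbs(M)$ and $q\in\Sbs(N)$. A \emph{witness} for $p$ and $q$ is a model $P\supseteq MN$ such that $a\nind{P}b$ for some realizations $a$ of $p_P$ and $b$ of $q_P$. We say that $p$ and $q$ are \emph{orthogonal}, and write $p\perp q$, if there is no witness. We write $q\perp M$ if $p\perp q$ for all $p\in\Sbs(M)$.
\end{defin}

Orthogonality is symmetric and invariant under automorphisms. No basic type is orthogonal to itself, since basic types are nonalgebraic. For the next lemma, compare \cite[\S III.6]{shelah}.

\begin{lem}\label{orth-basic} \
\begin{enumerate}
\item\label{orth-up} Any model containing a witness is a witness. Hence orthogonality is unchanged when the types are replaced by nonforking extensions.
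\item\label{orth-down} If $p,q\in\Sbs(N)$ are not orthogonal, then $N$ itself is a witness.
\end{enumerate}
\end{lem}
\begin{proof}
For (\ref{orth-up}), let $P,a,b$ be as in the definition and let $P\lea P'$. Move $ab$ over $P$ so that $ab\ind{P}P'$. Then $a$ and $b$ realize $p_{P'}$ and $q_{P'}$, and $a\nind{P'}b$ by change of base.

For (\ref{orth-down}), use categoricity and local character to find $N_0\lea N$ such that $N$ is universal over $N_0$ and neither $p$ nor $q$ forks over $N_0$. Let $P$ be a witness for $p\rest N_0$ and $q\rest N_0$, and move $P$ over $N_0$ into $N$. It remains a witness for these two types. By (\ref{orth-up}), so is $N$.
\end{proof}

The following is a version of a classical fact about superstable theories \cite[\S X.1]{shelah-c}.

\begin{lem}\label{orth-transfer}
Let $M\lea N$ and $M\lea M'$, with $M'\ind{M}N$. If $q\in\Sbs(N)$ and $q\perp M$, then $q\perp M'$.
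\end{lem}
\begin{proof}
Write $M=\bigcup_{n<\omega}M_n$, with each $M_{n+1}$ universal over $M_n$. Lemma \ref{lift} gives an increasing continuous $\seq{N_n:n\le\omega}$ with $M_n\lea N_n$ and $N_n\ind{M_n}M$ for $n<\omega$, such that $N_\omega$ is universal over $M$. Moving this chain over $M$, we may assume that $N\lea N_\omega$. Moving it again over $N$, we may assume that $N_\omega\ind{N}M'$. Then $N_\omega\ind{M}M'$ by transitivity.

Choose $n<\omega$ such that $q_{N_\omega}$ does not fork over $N_n$, and let $q'$ be its restriction to $N_n$. By transitivity, $N_n\ind{M_n}M'$. As $M$ is universal over $M_n$, there is an embedding $g:M'\to M$ over $M_n$, and $N_n\ind{M_n}g[M']$. By uniqueness, $g$ extends to some $f\in\Aut(\C/N_n)$.

Let $p\in\Sbs(M')$. Since $f(p)_M\perp q$, Lemma \ref{orth-basic}(\ref{orth-up}) gives $f(p)\perp q'$. As $f$ fixes $q'$, we get $p\perp q'$, and so $p\perp q$.
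\end{proof}

\begin{lem}\label{orth-tuples}
Let $M\lea P$, and suppose that $\gtp(c/P)$ is basic and orthogonal to $M$. If $\by$ is basic over $M$ and $\by\ind{M}P$, then $\by\ind{P}c$.
\end{lem}
\begin{proof}
We use induction on the length of $\by$, for all $P$ at once. The empty tuple is trivial, so write $\by=\bz y$. By orthogonality, $y\ind{P}c$. By change of base, $y\ind{P}\bz$. Choose $P'$ such that $(y,P,P')$ is a uniqueness triple. By Lemma \ref{calc}(\ref{dom}), $P'\ind{P}c$ and $P'\ind{P}\bz$. Thus $\gtp(c/P')$ is basic and orthogonal to $M$, and $\bz\ind{M}P'$. The induction hypothesis gives $\bz\ind{P'}c$. By transitivity, $c\ind{P}P'\bz$, and $P'\bz$ contains $\by$.
\end{proof}

\section{From uniqueness triples to decompositions}\label{decomp-sec}

We now resolve an extension of $M$ into steps of two kinds. Only the steps of the first kind will matter when we test independence over $M$.

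\begin{defin}
Let $P\lea Q$, and let $c\in Q$ have a basic type over $P$. The triple $(c,P,Q)$ is \emph{weakly dominating} if $\bz\ind{P}c$ implies $\bz\ind{P}Q$ for every tuple $\bz$ that is basic over $P$.
\end{defin}

Uniqueness triples are weakly dominating, by Lemma \ref{calc}(\ref{dom}).

\begin{defin}
A \emph{weak decomposition over $M$} consists of an ordinal $\ell<\lambda^+$, an increasing continuous chain $\seq{N_\beta:\beta\le\ell}$ with $N_0=M$, and elements $\seq{c_\beta:\beta<\ell}$, such that for each $\beta<\ell$:
\begin{enumerate}
\item $(c_\beta,N_\beta,N_{\beta+1})$ is weakly dominating.
\item Either $\gtp(c_\beta/N_\beta)$ does not fork over $M$, or it is orthogonal to $M$.
\end{enumerate}
The two alternatives exclude each other. In the first case we call $c_\beta$ a \emph{root}. A \emph{root tuple} is a finite sequence of roots, listed by increasing index. We call $N_\ell$ the \emph{top}. A \emph{decomposition} is a weak decomposition in which every $(c_\beta,N_\beta,N_{\beta+1})$ is a uniqueness triple.
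\end{defin}

Every root tuple is basic over $M$.

\begin{lem}\label{roots}
Fix a weak decomposition over $M$ with top $N$. If $\by$ is basic over $M$ and $\by\ind{M}\br$ for every root tuple $\br$, then $\by\ind{M}N$.
\end{lem}
\begin{proof}
We show by induction on $\beta\le\ell$ that $\by\br\ind{M}N_\beta$ for every root tuple $\br$ whose indices are all at least $\beta$. The lemma is the case $\beta=\ell$. For $\beta=0$ there is nothing to prove, and limit stages follow from Lemma \ref{lc}(\ref{lc-short}).

Assume the statement for $\beta<\ell$. Let $\br$ be a root tuple with indices greater than $\beta$, and put $\bz=\by\br$. By Lemma \ref{tuples} and the induction hypothesis, $\bz$ is basic over $M$, satisfies $\bz\ind{M}N_\beta$, and is basic over $N_\beta$. We claim that $\bz\ind{N_\beta}c_\beta$.

If $c_\beta$ is not a root, this is Lemma \ref{orth-tuples}. If $c_\beta$ is a root, then $c_\beta\br$ is a root tuple. So $\by c_\beta\br$ is basic over $M$, and hence $\bz\ind{M}c_\beta$. The induction hypothesis applied to $c_\beta\br$ gives $\bz c_\beta\ind{M}N_\beta$, and the claim follows by change of base.

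By weak domination, $\bz\ind{N_\beta}N_{\beta+1}$. By transitivity, $\bz\ind{M}N_{\beta+1}$.
\end{proof}

The termination argument in the next proof is the one Shelah uses to build chains of uniqueness triples \cite[\S II.6]{shelah}. What is added is the control of their types.

\begin{thm}\label{decomp}
If $N$ is limit over $M$, then $N$ is the top of a decomposition $\seq{N_\beta:\beta\le\ell}$ over $M$. Moreover, we can arrange that $N$ is limit over $N_\beta$ for every $\beta<\ell$.
\end{thm}
\begin{proof}
We first show:

\underline{Claim}: Any decomposition over $M$ can be lengthened so that its top contains a given model $N^\ast$.

\underline{Proof of Claim}: Let $\ell_0$ be the length of the given decomposition. We continue it, and at the same time build an increasing continuous chain of models $N^\ast_\beta\supseteq N_\beta N^\ast$ for $\beta\ge\ell_0$. We take unions at limit stages, and stop if $N^\ast_\beta=N_\beta$.

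Suppose that $N^\ast_\beta\neq N_\beta$. By density, pick $a_\beta\in N^\ast_\beta$ with $q=\gtp(a_\beta/N_\beta)$ basic. If $q\perp M$, let $c_\beta=a_\beta$. Otherwise some $p\in\Sbs(M)$ is not orthogonal to $q$. By Lemma \ref{orth-basic}, we can then choose $c_\beta$ realizing $p_{N_\beta}$ with $c_\beta\nind{N_\beta}a_\beta$. In both cases, choose $N_{\beta+1}$ so that $(c_\beta,N_\beta,N_{\beta+1})$ is a uniqueness triple, and choose $N^\ast_{\beta+1}\supseteq N^\ast_\beta N_{\beta+1}$. In both cases $a_\beta\nind{N_\beta}N_{\beta+1}$.

Suppose that the construction runs through all $\beta<\lambda^+$. For each limit $\beta>\ell_0$, the element $a_\beta$ lies in $N^\ast_\gamma$ for some $\gamma<\beta$. By Fodor's lemma and $|N^\ast_\gamma|=\lambda$, a single element is equal to $a_\beta$ for unboundedly many $\beta$. This contradicts Lemma \ref{lc}(\ref{lc-long}). $\dagger_{\text{Claim}}$

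Start with the decomposition of length $0$ and apply the Claim $\omega$ times, each time with $N^\ast$ universal over the current top. The union is a decomposition whose top is limit over each earlier term, including $M$. By uniqueness of limit models, we can move it over $M$ so that its top is $N$.
\end{proof}

\begin{cor}\label{witness}
Let $N$ be limit over $M$, and let $\by$ be basic over $M$. If $\by\ind{M}\bb$ for every tuple $\bb$ from $N$ that is basic over $M$, then $\by\ind{M}N$.
\end{cor}
\begin{proof}
Combine Theorem \ref{decomp} with Lemma \ref{roots}.
\end{proof}

\section{From decompositions to decency}\label{decent-sec}

The next lemma is the main theorem with one side of each square replaced by a basic tuple.

\begin{lem}\label{weak-reflect}
Let $\seq{M_i:i<\lambda^+}$ and $\seq{N_i:i<\lambda^+}$ be increasing continuous chains of models with $M_i\lea N_i$. Then for all $i$ in some club, every tuple $\by$ from $\bigcup_{j<\lambda^+}M_j$ that is basic over $M_i$ satisfies $\by\ind{M_i}N_i$.
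\end{lem}
\begin{proof}
Otherwise there is a stationary set $S$ of limit ordinals with a counterexample $\by_i$ for each $i\in S$. By Lemmas \ref{lc} and \ref{tuples}(\ref{tuples-down}) and Fodor's lemma, we may shrink $S$ and find $k<\min S$ such that for all $i\in S$, the tuple $\by_i$ is basic over $M_k$,
\[
\by_i\ind{M_k}M_i,\qquad\text{and}\qquad \by_i\ind{N_k}N_i.
\]
Then $\by_i\nind{M_k}N_k$, since otherwise transitivity would give $\by_i\ind{M_k}N_i$ and hence $\by_i\ind{M_i}N_i$.

Let $N$ be limit over $N_k$, hence over $M_k$. By Corollary \ref{witness}, for each $i\in S$ there is a tuple $\bb_i$ from $N$ with $\by_i\nind{M_k}\bb_i$. A single tuple $\bb$ is equal to $\bb_i$ for unboundedly many $i\in S$. For these $i$, transitivity gives $\by_i\nind{M_i}\bb$. So $\bb\nind{M_i}M_j$ whenever $j\ge i$ and $M_j$ contains $\by_i$. This contradicts Lemma \ref{lc}(\ref{lc-long}).
\end{proof}

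\begin{cor}\label{decent}
The frame $\s$ is decent.
\end{cor}
\begin{proof}
Let $\cM,\cN,M_0,N_0,p$ be as in the definition. We may assume that $\cN=\C$. Choose filtrations of $\cM$ and $\cN$ that start with $M_0$ and $N_0$ and satisfy $M_i\lea N_i$. Pick $i$ in the club of Lemma \ref{weak-reflect}. Since $\cM$ is saturated, some $a\in\cM$ realizes $p_{M_i}$. Then $a\ind{M_i}N_i$, so $a$ realizes $p_{N_i}$, which extends $p_{N_0}$.
\end{proof}

We also obtain many weakly dominating triples.

\begin{lem}\label{dense}
Let $N\lea N'$, and let $c\in N'$ have a basic type over $N$. There are increasing continuous chains of models $\seq{P_i:i<\lambda^+}$ and $\seq{Q_i:i<\lambda^+}$ such that:
\begin{enumerate}
\item $P_0=N$ and $Q_0=N'$. For all $i$, $P_i\lea Q_i$ and $c\ind{N}P_i$.
\item $P_{i+1}$ is universal over $P_i$ and $Q_{i+1}$ is universal over $Q_i$. In particular, the unions of both chains are saturated.
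\item\label{dense-club} $(c,P_i,Q_i)$ is weakly dominating for all $i$ in some club.
\end{enumerate}
\end{lem}
\begin{proof}
Take unions at limit stages, where $c\ind{N}P_i$ is preserved by Lemma \ref{lc}(\ref{lc-short}). Suppose that $P_i$ and $Q_i$ are given. If $(c,P_i,Q_i)$ is not weakly dominating, let $\bz_i$ be a counterexample. Otherwise let $\bz_i$ be empty. Since $c\ind{P_i}\bz_i$, there is a model $P'\supseteq P_i\bz_i$ with $c\ind{P_i}P'$. Choose $P_{i+1}$ universal over $P'$ with $c\ind{P'}P_{i+1}$. Then choose $Q_{i+1}$ universal over a model containing $Q_iP_{i+1}$.

If $(c,P_i,Q_i)$ is not weakly dominating, then $\bz_i$ is a tuple from $P_{i+1}$ that is basic over $P_i$ and has $\bz_i\nind{P_i}Q_i$. By Lemma \ref{weak-reflect}, this cannot happen for $i$ in a certain club. This proves (\ref{dense-club}).
\end{proof}

\section{From finite tuples to models}\label{main-sec}

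Suppose that $M'\ind{M}N$. A model containing $M'N$ may have elements that fork with tuples that were independent from $N$, and we have no prime model with which to avoid them. The next lemma shows that some choice creates no such dependence. To prove it we pass to $\lambda^+$, where the construction can be carried out over a fixed saturated base, and then reflect down.

\begin{lem}\label{hull}
Fix a decomposition over $M$ whose top $N$ is different from $M$. Let $M'$ be limit over $M$, with $M'\ind{M}N$. Then there is a model $P\supseteq M'N$ with the following property: if $\by$ is basic over $M'$ and $\by\ind{M'}\br$ for every root tuple $\br$, then $\by\ind{M'}P$.
\end{lem}
\begin{proof}
By uniqueness of limit models and Lemma \ref{calc}(\ref{uq}), any two choices of $M'$ are conjugate over $N$. So it suffices to find one $M'$ for which there is such a $P$. Let $\seq{N_\beta:\beta\le\ell}$ and $\seq{c_\beta:\beta<\ell}$ be the decomposition. We build an increasing continuous chain of models $\seq{P_\beta:\beta\le\ell}$ such that:
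\begin{enumerate}
\item\label{h1} $P_0$ is limit over $M$, and $N_\beta\lea P_\beta$ for all $\beta\le\ell$.
\item\label{h2} $c_\beta\ind{N_\beta}P_\beta$ for all $\beta<\ell$.
\item\label{h3} $(c_\beta,P_\beta,P_{\beta+1})$ is weakly dominating for all $\beta<\ell$.
\end{enumerate}

\underline{This is enough}: Put $M'=P_0$ and $P=P_\ell$. By (\ref{h2}) and Lemma \ref{calc}(\ref{dom}), we have $N_{\beta+1}\ind{N_\beta}P_\beta$ for all $\beta<\ell$. Long transitivity gives $M'\ind{M}N$.

If $c_\beta$ is a root, then $c_\beta\ind{M}P_\beta$ by (\ref{h2}), so $\gtp(c_\beta/P_\beta)$ does not fork over $M'$. If $c_\beta$ is not a root, then $\gtp(c_\beta/N_\beta)\perp M'$ by Lemma \ref{orth-transfer}. Its nonforking extension $\gtp(c_\beta/P_\beta)$ is then also orthogonal to $M'$. Hence the $P_\beta$ and $c_\beta$ form a weak decomposition over $M'$, with the same roots as before. Lemma \ref{roots} gives the required property of $P$.

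\underline{This is possible}: We first build an increasing continuous chain $\seq{\cP_\beta:\beta\le\ell}$ of saturated models in $\K_{\lambda^+}$, not required to lie in $\C$, together with an increasing continuous chain of embeddings $f_\beta:N_\beta\to\cP_\beta$. Choose $\cP_0$ and $f_0$ arbitrarily. At limit stages take unions. These are saturated by Corollary \ref{decent} and Fact \ref{decent-fact}.

Given $\cP_\beta$ and $f_\beta$, apply Lemma \ref{dense} to $(c_\beta,N_\beta,N_{\beta+1})$, and let $\cP\lea\cQ$ be the unions of the two chains obtained. As $\cP$ and $\cP_\beta$ are saturated, $f_\beta$ extends to an isomorphism $\cP\cong\cP_\beta$. Extend this to an isomorphism from $\cQ$ onto some extension $\cP_{\beta+1}$ of $\cP_\beta$, and let $f_{\beta+1}$ be its restriction to $N_{\beta+1}$. Let $\seq{P^\beta_i:i<\lambda^+}$ and $\seq{Q^\beta_i:i<\lambda^+}$ be the images of the two chains. They are filtrations of $\cP_\beta$ and $\cP_{\beta+1}$ respectively.

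Since $\cP_\ell$ is saturated, we may identify it with $\C$ in such a way that $f_\ell$ is the identity on $N$. Isomorphisms between models extend to automorphisms of $\C$, so the conclusions of Lemma \ref{dense} hold for the chains $P^\beta_i$ and $Q^\beta_i$.

Fix a filtration $\seq{X_i:i<\lambda^+}$ of $\C$. Two filtrations of the same model agree on a club, and $|\ell|\le\lambda$. So there is a club of $i$ such that for all $\beta<\ell$,
\[
P^\beta_i=X_i\cap\cP_\beta,\qquad Q^\beta_i=X_i\cap\cP_{\beta+1},
\]
and $(c_\beta,P^\beta_i,Q^\beta_i)$ is weakly dominating. Choose such an $i$ of cofinality $\omega$, and put $P_\beta=X_i\cap\cP_\beta$ for $\beta\le\ell$. This chain is continuous because the chain of the $\cP_\beta$ is. The model $P_0=P^0_i$ is limit over $M$ because $i$ has cofinality $\omega$. The other requirements in (\ref{h1})--(\ref{h3}) follow from Lemma \ref{dense} and the choice of $i$.
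\end{proof}

We can now test the independence of two models on tuples.

\begin{thm}\label{finite-char}
Let $M\lea N$, and let $B$ be a model that is limit over $M$. If $\by\ind{M}N$ for every tuple $\by$ from $B$ that is basic over $M$, then $B\ind{M}N$.
\end{thm}
\begin{proof}
By Theorem \ref{decomp}, fix a decomposition $\seq{M_\alpha:\alpha\le\ell}$, $\seq{d_\alpha:\alpha<\ell}$ over $M$ with top $B$, such that $B$ is limit over $M_\alpha$ for each $\alpha<\ell$. In particular $\ell$ is a limit ordinal. We build an increasing continuous chain of models $\seq{N_\alpha:\alpha\le\ell}$ with $N_0=N$ and $M_\alpha\lea N_\alpha$, such that for all $\alpha<\ell$:
\begin{itemize}
\item[$(\ast)_\alpha$] $\by\ind{M_\alpha}N_\alpha$ for every tuple $\by$ from $B$ that is basic over $M_\alpha$.
\end{itemize}

\underline{This is enough}: By $(\ast)_\alpha$, we have $d_\alpha\ind{M_\alpha}N_\alpha$. As $(d_\alpha,M_\alpha,M_{\alpha+1})$ is a uniqueness triple, $M_{\alpha+1}\ind{M_\alpha}N_\alpha$. Long transitivity gives $B\ind{M}N$.

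\underline{This is possible}: The hypothesis is $(\ast)_0$. At a limit $\delta<\ell$, let $\by$ from $B$ be basic over $M_\delta$. Choose $\alpha<\delta$ so large that $\by$ is basic over $M_\alpha$ and $\by\ind{N_\alpha}N_\delta$. By $(\ast)_\alpha$ and transitivity, $\by\ind{M_\alpha}N_\delta$. Hence $\by\ind{M_\delta}N_\delta$.

Now assume $(\ast)_\alpha$. Choose a model $A$ that is limit over $N_\alpha$, with $A\ind{N_\alpha}B$. By $(\ast)_\alpha$ and transitivity,
\begin{equation}\label{eq-A}
\by\ind{M_\alpha}A\quad\text{for every $\by$ from $B$ that is basic over $M_\alpha$.}
\end{equation}
Since $A$ is limit over $M_\alpha$, Theorem \ref{decomp} gives a decomposition over $M_\alpha$ with top $A$. In the rest of the proof, $\br$ ranges over its root tuples. Each $\br$ is basic over $M_\alpha$, and $B$ is limit over $M_\alpha$. So (\ref{eq-A}) and Corollary \ref{witness}, applied to $\br$ and $B$, give
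\begin{equation}\label{eq-B}
\br\ind{M_\alpha}B.
\end{equation}

By (\ref{eq-A}) we have $d_\alpha\ind{M_\alpha}A$, and hence $M_{\alpha+1}\ind{M_\alpha}A$. Choose $M'$ limit over $M_{\alpha+1}$ with $M'\ind{M_{\alpha+1}}AB$. Then $M'$ is limit over $M_\alpha$, and $M'\ind{M_\alpha}A$ by transitivity. Let $N_{\alpha+1}\supseteq M'A$ be the model given by Lemma \ref{hull}.

To check $(\ast)_{\alpha+1}$, let $\by$ from $B$ be basic over $M_{\alpha+1}$. As $\by\ind{M_{\alpha+1}}M'$, it is basic over $M'$. For each $\br$, we have $\br\ind{M_{\alpha+1}}\by$ by (\ref{eq-B}), and $\br\by\ind{M_{\alpha+1}}M'$ by the choice of $M'$. By change of base, $\by\ind{M'}\br$. The choice of $N_{\alpha+1}$ now gives $\by\ind{M'}N_{\alpha+1}$. By transitivity, $\by\ind{M_{\alpha+1}}N_{\alpha+1}$.
\end{proof}

This gives the main theorem. The chains in its statement are arbitrary, and no saturation is assumed.

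\begin{thm}\label{main-thm}
Let $\seq{M_i:i<\lambda^+}$ and $\seq{N_i:i<\lambda^+}$ be increasing continuous chains in $\K_\lambda$ with $M_i\lea N_i$. Then there is a club $C\subseteq\lambda^+$ such that $\NF(M_i,N_i,M_j,N_j)$ whenever $i\in C$ and $i<j<\lambda^+$.
\end{thm}
\begin{proof}
By Lemma \ref{lift}, there is an increasing continuous $\seq{B_i:i<\lambda^+}$ such that each $B_i$ is limit over $N_i$, and hence over $M_i$. Embedding its union into $\C$, we may assume that all these models lie in $\C$.

By Lemma \ref{lc}(\ref{lc-long}), each tuple $\by$ has an index $i(\by)<\lambda^+$ such that $\by\ind{M_i}M_j$ whenever $i(\by)\le i\le j$. Let $C$ be a club of limit ordinals $i$ such that $i(\by)<i$ for every tuple $\by$ from $B_i$. For $i\in C$ and $j>i$, Theorem \ref{finite-char} gives $B_i\ind{M_i}M_j$. Hence $\NF(M_i,N_i,M_j,N_j)$ by monotonicity.
\end{proof}

\begin{cor}\label{main-cor}
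Let $\s$ be a weakly successful categorical good $\lambda$-frame generating an AEC $\K$. Then $\lenf$ coincides with $\lea$ on $\K_{\lambda^+}$, and $\s$ is successful. Moreover, $\K$ has amalgamation in $\lambda^+$, is $(\lambda,\lambda^+)$-tame, has a good $\lambda^+$-frame on $\K_{\lambda^+}$, and has a model of cardinality $\lambda^{+3}$.
\end{cor}
\begin{proof}
The chain axioms show that $\cM\lenf\cN$ implies $\cM\lea\cN$. Conversely, given $\cM\lea\cN$ in $\K_{\lambda^+}$, choose filtrations with $M_i\lea N_i$ and restrict them to the club of Theorem \ref{main-thm}. This shows that $\cM\lenf\cN$. So $\s$ strongly reflects down, and Fact \ref{reflect-fact} applies. For the last assertion, apply Fact \ref{basic-facts}(\ref{two-up}) to the good $\lambda^+$-frame.
\end{proof}

Theorem \ref{finite-char} also has consequences inside $\K_\lambda$.

\begin{cor}\label{inside-cor} \
\begin{enumerate}
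\item\label{in-dense} Uniqueness triples are dense: if $N\lea N'$ and $c\in N'$ has a basic type over $N$, then there is a uniqueness triple $(c,P,Q)$ with $N\lea P$, $N'\lea Q$ and $c\ind{N}P$.
\item\label{in-cont} $\NF$ is continuous: if $\delta<\lambda^+$ is a limit ordinal, the chains $\seq{M^k_i:i\le\delta}$ ($k<4$) are increasing continuous in $\K_\lambda$, and $\NF(M^0_i,M^1_i,M^2_i,M^3_i)$ for all $i<\delta$, then $\NF(M^0_\delta,M^1_\delta,M^2_\delta,M^3_\delta)$.
\end{enumerate}
\end{cor}
\begin{proof}
For (\ref{in-dense}), it suffices by Lemma \ref{dense} to show that a weakly dominating triple $(c,P,Q)$ is a uniqueness triple. Let $P\lea P'$ with $c\ind{P}P'$, and choose $B$ limit over $P'$ with $c\ind{P'}B$. Every tuple from $B$ that is basic over $P$ is independent from $c$ over $P$, and hence from $Q$. By Theorem \ref{finite-char}, $B\ind{P}Q$. So every amalgam of $Q$ and $P'$ in which the type of $c$ does not fork satisfies $\NF$, and any two such amalgams are equivalent.

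For (\ref{in-cont}), we may work in $\C$. Apply Lemma \ref{lift} to $\seq{M^2_i:i\le\delta}$ to get $\seq{B_i:i\le\delta}$, and place it over $M^2_\delta$ so that $B_\delta\ind{M^2_\delta}M^1_\delta$. By transitivity, $B_i\ind{M^2_i}M^1_\delta$, and so $B_i\ind{M^0_i}M^1_i$, for all $i<\delta$. Given a tuple $\by$ from $B_\delta$, choose $i<\delta$ such that $\by$ lies in $B_i$ and $\by\ind{M^1_i}M^1_\delta$. Then $\by\ind{M^0_i}M^1_\delta$, so $\by\ind{M^0_\delta}M^1_\delta$. Theorem \ref{finite-char} gives $B_\delta\ind{M^0_\delta}M^1_\delta$.
\end{proof}

\begin{remark}
Apart from Fact \ref{nf-fact}, the proof of Theorem \ref{main-thm} uses categoricity only in Lemmas \ref{orth-basic}(\ref{orth-down}) and \ref{orth-transfer}. We do not know whether it can be dropped.
\end{remark}

\section{On stability in the successor cardinal}\label{stab-sec}

Under a weak diamond hypothesis, uniqueness triples come from stability in $\lambda^+$. The following is due to Shelah.

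\begin{fact}[{\cite[5.5]{vasey}}]\label{wd-fact}
Assume $2^\lambda<2^{\lambda^+}$, and let $\s$ be a categorical good $\lambda$-frame generating $\K$. If the saturated model in $\K_{\lambda^+}$ has a universal extension in $\K_{\lambda^+}$, then $\s$ is weakly successful.
\end{fact}

Vasey \cite[6.8]{vasey} proved that (\ref{s-frame}) implies (\ref{s-tame}) below. The new point is that each of (\ref{s-ws}), (\ref{s-stab}) and (\ref{s-univ}) implies all the other conditions.

\begin{cor}\label{stab-cor}
Assume $2^\lambda<2^{\lambda^+}$, and let $\s$ be a categorical good $\lambda$-frame generating $\K$. The following are equivalent:
\begin{enumerate}
\item\label{s-ws} $\s$ is weakly successful.
\item\label{s-succ} $\s$ is successful.
\item\label{s-tame} $\K$ has amalgamation in $\lambda^+$ and is $(\lambda,\lambda^+)$-tame.
\item\label{s-frame} There is a good $\lambda^+$-frame on $\K_{\lambda^+}$.
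\item\label{s-stab} $\K$ has amalgamation in $\lambda^+$ and is stable in $\lambda^+$.
\item\label{s-univ} The saturated model in $\K_{\lambda^+}$ has a universal extension in $\K_{\lambda^+}$.
\end{enumerate}
\end{cor}
\begin{proof} \
\begin{itemize}
\item \underline{(\ref{s-ws}) implies (\ref{s-succ}) and (\ref{s-tame})}: Corollary \ref{main-cor}.
\item \underline{(\ref{s-succ}) implies (\ref{s-ws})}, and \underline{(\ref{s-frame}) implies (\ref{s-stab})}: By definition.
\item \underline{(\ref{s-tame}) implies (\ref{s-frame})}: This is the frame transfer theorem \cite[6.9]{bv-frames}.
\item \underline{(\ref{s-stab}) implies (\ref{s-univ})}: Amalgamation and stability in a cardinal give universal extensions in that cardinal \cite[II.1.16]{shelah}.
\item \underline{(\ref{s-univ}) implies (\ref{s-ws})}: Fact \ref{wd-fact}. \qedhere
\end{itemize}
\end{proof}

We finish with a categoricity transfer whose statement mentions neither frames nor tameness.

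\begin{fact}[{\cite[7.3(2), 7.4]{vasey}}]\label{categ-fact}
Let $\K$ be an AEC that is categorical in $\lambda\ge\LS(\K)$ and in $\lambda^+$.
\begin{enumerate}
\item\label{cf-1} Assume $2^\lambda<2^{\lambda^+}$. If $\K$ is stable in $\lambda$ and $\lambda^+$, has amalgamation in $\lambda^+$, and has a model of cardinality $\lambda^{++}$, then there is a weakly successful good $\lambda$-frame on $\K_\lambda$.
\item\label{cf-2} If there is a successful good $\lambda$-frame on $\K_\lambda$, then $\K$ is categorical in $\lambda^{++}$.
\end{enumerate}
\end{fact}

\begin{cor}\label{categ-cor}
Assume $2^\lambda<2^{\lambda^+}$, and let $\K$ be an AEC with $\LS(\K)\le\lambda$. Suppose that $\K$ is categorical and stable in both $\lambda$ and $\lambda^+$, has amalgamation in $\lambda^+$, and has a model of cardinality $\lambda^{++}$. Then $\K$ is $(\lambda,\lambda^+)$-tame, is categorical in $\lambda^{++}$, and has a model of cardinality $\lambda^{+3}$.
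\end{cor}
\begin{proof}
Apply Corollary \ref{main-cor} to the frame given by Fact \ref{categ-fact}(\ref{cf-1}), and then use Fact \ref{categ-fact}(\ref{cf-2}).
\end{proof}

In \cite[7.1]{vasey}, the corresponding transfer from stability assumes $2^{\lambda^+}<2^{\lambda^{++}}$ and that there are fewer than $2^{\lambda^{++}}$ models of cardinality $\lambda^{++}$. Corollary \ref{categ-cor} replaces both assumptions by amalgamation in $\lambda^+$, which they imply.

\begin{thebibliography}{BGKV16}

\bibitem[BGKV16]{bgkv}
W.~Boney, R.~Grossberg, A.~Kolesnikov, and S.~Vasey, \emph{Canonical forking in AECs}, Annals of Pure and Applied Logic \textbf{167} (2016), 590--613.

\bibitem[BV17]{bv-frames}
W.~Boney and S.~Vasey, \emph{Tameness and frames revisited}, Journal of Symbolic Logic \textbf{82} (2017), 995--1021.

\bibitem[BV18]{bv-hs}
W.~Boney and S.~Vasey, \emph{Good frames in the Hart--Shelah example}, Archive for Mathematical Logic \textbf{57} (2018), 687--712. arXiv:1607.03885.

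\bibitem[Jar16]{jarden}
A.~Jarden, \emph{Tameness, uniqueness triples and amalgamation}, Annals of Pure and Applied Logic \textbf{167} (2016), 155--188.

\bibitem[JSh13]{js}
A.~Jarden and S.~Shelah, \emph{Non-forking frames in abstract elementary classes}, Annals of Pure and Applied Logic \textbf{164} (2013), 135--191.

\bibitem[JSi13]{jarden-sitton}
A.~Jarden and A.~Sitton, \emph{Independence, dimension and continuity in non-forking frames}, Journal of Symbolic Logic \textbf{78} (2013), 602--632.

\bibitem[She90]{shelah-c}
S.~Shelah, \emph{Classification theory and the number of nonisomorphic models}, second edition, North-Holland, 1990.

\bibitem[She09]{shelah}
S.~Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic, vol.~18, College Publications, 2009.

\bibitem[Vas20]{vasey}
S.~Vasey, \emph{Tameness from two successive good frames}, Israel Journal of Mathematics \textbf{235} (2020), 465--500. Item numbers refer to the arXiv version.

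\end{thebibliography}

\end{document}
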